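# The minimax rate is generic for every estimator, and Le Cam's theorem breaks at the elbow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraysse showed that certain wavelet estimators converge with their worst-case exponent at almost every function of a Besov space, in the sense of prevalence. We prove a generic lower bound for *every* estimator, in white noise and in density estimation. It holds for all large sample sizes and has the exact logarithmic factors. It loses only an arbitrarily slowly vanishing factor, and we show that this loss is unavoidable. We then determine when Le Cam's theorem, that points of superefficiency form a null set, holds for rates in $B^s_{r,\infty}$ under $L^p$ loss. It holds if and only if $p<r(2s+d)/d$.

## 1. Setting and results

### 1.1 Setting

Fix $1\le r\le\infty$, $1\le p<\infty$ and $s>d/r$, and let $X=B^s_{r,\infty}(\mathbb T^d)\subset C(\mathbb T^d)$. We treat two models, with laws $P_{n,f}$ and $n\ge3$.

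* **(W)** We observe $dY=f\,dt+n^{-1/2}dW$. Put $V=\Theta=X$.
* **(D)** We observe $n$ independent points with density $f$. Put $V=\{g\in X:\int g=0\}$ and $\Theta=\{f\in 1+V:f>0\}$.

In both models $\Theta$ is open in $1+V$. An estimator is any sequence $\hat f_n$ of measurable maps from the data to $L^p$. Its risk is
$$R_n(f)=\big(E_{n,f}\|\hat f_n-f\|_p^p\big)^{1/p}.$$
Whenever we *construct* an estimator in (D), we fix an arbitrary $B>1$ and replace $\Theta$ by its open subset $\{f<B\}$. The lower bounds need no such restriction.

A Borel set $A\subset 1+V$ is *Haar-null* if some compactly supported probability measure $\mu$ on $V$ satisfies $\mu\{g:f_0+g\in A\}=0$ for all $f_0\in1+V$. Such a $\mu$ is called *transverse* to $A$. Subsets of these sets are also called Haar-null, and countable unions of Haar-null sets are Haar-null [5, 11]. "Almost every" means outside a Haar-null set.

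Restricting (D) to positive densities discards only a Haar-null set. Indeed, if $g\in V$ is positive on a closed ball $O$, then $\{f:\min_O f=0\}$ meets each line parallel to $g$ once, and finitely many such balls cover the torus.

Call a set *thick* if it contains a translate of every compact subset of $V$. In (D) we require this only for compact sets of sufficiently small diameter. A thick set is not Haar-null, because every compactly supported probability measure charges compact sets of arbitrarily small diameter.

Put
$$p_*=\frac{r(2s+d)}d,\qquad \alpha=\min\Big\{\frac s{2s+d},\ \frac{s-d/r+d/p}{2(s-d/r)+d}\Big\}.$$
The first term is the smaller one when $p<p_*$, and the two agree when $p=p_*$. Define $\varphi_n=\tau_n^{2\alpha}$ and $\rho_n=\ell_n\varphi_n$, where:

| zone | $\tau_n$ | $\ell_n$ |
|---|---|---|
| dense, $p<p_*$ | $n^{-1/2}$ | $1$ |
| critical, $p=p_*$ | $(\log n/n)^{1/2}$ | $(\log n)^{1/p}$ |
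| sparse, $p>p_*$ | $(\log n/n)^{1/2}$ | $1$ |

The sequence $\rho_n$ is the classical minimax rate over balls of $X$ (see [6, 7, 8, 13]). An estimator is *rate-minimax* if $R_n=O(\rho_n)$ uniformly on bounded subsets of $\Theta$.

### 1.2 Previous results

Fraysse [9] introduced prevalence into this problem. Her main theorem concerns wavelet thresholding and a tuned linear estimator. It states that, at almost every $f$, each has its worst-case polynomial exponent. In (W) she extends the lower bounds to two classes of coordinatewise shrinkage rules. The proofs use maxisets, so they bound the risk from below for infinitely many $n$ and up to a factor $n^{-\varepsilon}$. I know of no stronger prevalence result for this problem.

For arbitrary estimators there are the *individual lower bounds* of Birgé [3] and Antos, Györfi and Kohler [1]; see also [10, Chapter 3]. Given an estimator, these provide some function in a Hölder class at which it is slow for infinitely many $n$. They do not address prevalence.

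In regular parametric models, Le Cam [12] proved that points of superefficiency form a Lebesgue-null set. Brown, Low and Zhao [4] showed that in some nonparametric problems every point can be a point of superefficiency.

### 1.3 New results

**Theorem 1 (every estimator).** *Consider either model, and let $\varepsilon_n>0$ tend to $0$.*

*(a) For every estimator and almost every $f\in\Theta$,*
$$\sum_n P_{n,f}\big(\|\hat f_n-f\|_p\le\varepsilon_n\varphi_n\big)<\infty .$$

*(b) If $p=p_*$, there is a sequence $n_k\to\infty$ such that, for every estimator and almost every $f\in\Theta$,*
$$\sum_k P_{n_k,f}\big(\|\hat f_{n_k}-f\|_p\le\varepsilon_{n_k}\rho_{n_k}\big)<\infty .$$

*The transverse measures do not depend on the estimator.*

By Borel–Cantelli, the loss itself almost surely exceeds $\varepsilon_n\varphi_n$ for all large $n$. Also, any estimator that attains the minimax exponent has $\log R_n(f)/\log n\to-\alpha$ at almost every $f$. The thresholding statement of [9] is a special case. Remark 1 below covers the linear statement.

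Next, define the *superefficiency set* of an estimator by
$$S=\{f\in\Theta:\ \|\hat f_n-f\|_p/\rho_n\to0\text{ in }P_{n,f}\text{-probability}\}.$$

**Theorem 2 (dichotomy).** *In either model, $S$ is Haar-null for every estimator if and only if $p<p_*$. More precisely:*

*(a) If $p<p_*$, then for every estimator $S$ lies in a closed affine subspace of infinite codimension. In particular, $\limsup R_n(f)/\rho_n>0$ outside a set that is both Haar-null and nowhere dense.*

*(b) If $p\ge p_*$, there is a rate-minimax estimator for which $\{f:R_n(f)=o(\rho_n)\}$ is thick.*

*(c) In every zone and for every estimator, $\Theta\setminus S$ is not Haar-null.*

**Theorem 3 (Theorem 1 is sharp).** *In either model:*

*(a) In every zone there is an estimator for which $\{f:\liminf R_n(f)/\varphi_n=0\}$ is thick.*

*(b) If $p=p_*$, soft thresholding satisfies, for every $f\in\Theta$,*
$$\sum_{n\le 2^k}\frac1n\Big(\frac{R_n(f)}{\varphi_n}\Big)^p=O(k).$$

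By (a), the factor $\varepsilon_n$ in Theorem 1(a) cannot be replaced by a positive constant, even one depending on $f$. By (b), $\varphi_n$ cannot be replaced by $\rho_n$ at the critical index. There the minimax rate really is pessimistic: no fixed function pays the factor $(\log n)^{1/p}$ at all large sample sizes.

## 2. Preliminaries

Constants $c,C$ may depend on $s,r,p,d,B$ and the wavelet basis. Further dependence is shown by subscripts.

Use a periodized orthonormal basis $(\psi_\lambda)$ of compactly supported wavelets of regularity greater than $s$. Level $j\ge0$ has index set $\Lambda_j$, of size $N_j\asymp2^{jd}$, and we write $|\lambda|=j$ for $\lambda\in\Lambda_j$. The constant function belongs to level $0$.

Write $\theta_\lambda(f)=\int f\psi_\lambda$ and $\theta_j=(\theta_\lambda)_{\lambda\in\Lambda_j}$. On each level we use the normalized norms
$$|a_j|_u=\Big(N_j^{-1}\sum_{\lambda\in\Lambda_j}|a_\lambda|^u\Big)^{1/u},$$
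which increase with $u$. With $\beta=s+d/2$, we norm $X$ by
$$\|f\|=\sup_jM_j(f),\qquad M_j(f)=2^{j\beta}|\theta_j(f)|_r .$$
The same norm is used for coefficient sequences. We have $\|f\|_\infty\le C\|f\|$.

The basis satisfies $\sum_{\Lambda_j}|\psi_\lambda|\le C2^{jd/2}$ and $\|\psi_\lambda\|_1\le C2^{-jd/2}$. These give the standard bounds, for $1\le u\le\infty$,
$$\Big\|\sum_{\lambda\in\Lambda_j}|a_\lambda\psi_\lambda|\Big\|_u\le C2^{jd/2}|a_j|_u,\qquad 2^{jd/2}|\theta_j(f)|_u\le C\|f\|_u. \tag{1}$$
Put $e_j(f)=2^{jd/2}|\theta_j(f)|_p$. Interpolation between Parseval's identity and the case $u=\infty$ of (1) gives
$$\sum_je_j(f)^p\le C\|f\|_p^p\qquad(p\ge2). \tag{2}$$

For $Q\ge1$, let $\Theta_Q=X$ in (W) and $\Theta_Q=\{f\in\Theta:f\ge1/Q\}$ in (D). The second moment of $dP_{n,f}/dP_{n,h}$ under $P_{n,h}$ is $\exp(n\|f-h\|_2^2)$ in (W), and $(1+\int(f-h)^2/h)^n$ in (D). By Cauchy–Schwarz, every event $E$ therefore satisfies
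$$P_{n,f}(E)^2\le P_{n,h}(E)\exp\big(Qn\|f-h\|_2^2\big)\qquad(f\in\Theta,\ h\in\Theta_Q). \tag{3}$$

Finally, $\Theta$ is a Borel subset of the separable space $C(\mathbb T^d)$, and $f\mapsto P_{n,f}$ is continuous from the uniform norm to total variation. Hence the risks and probabilities in the theorems are Borel functions of $f$ for the uniform norm, and so also for the norm of $X$. This justifies the uses of Fubini's theorem below.

## 3. Proofs of Theorem 1 and Theorem 2(c)

We place an independent random perturbation on each scale, as is done for individual lower bounds [1, 3]. Here we need an estimate that is uniform in the function being perturbed and summable over $n$.

Let $j\ge1$, $1\le m\le N_j/256$ and $\delta>0$. Fix $m$ disjoint blocks in $\Lambda_j$, each of size $L=\lfloor N_j/m\rfloor$. Choose an index $\lambda_i$ uniformly in the $i$th block, independently for different $i$. Put
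$$G_j=a\sum_{i=1}^m\psi_{\lambda_i},\qquad a=\delta\,2^{-j\beta}\Big(\frac{N_j}m\Big)^{1/r},\qquad D=\frac\delta4\,2^{-js}\Big(\frac{N_j}m\Big)^{1/r-1/p}. \tag{4}$$
Then $G_j\in V$ and $\|G_j\|=\delta$. We write $\mathbf E$ for expectation over such random functions.

**Lemma 1.** *If $h\in\Theta_Q$ and $Qna^2\le\frac18\log L$, then every estimator satisfies*
$$\mathbf E\Big[1_{\{h+G_j\in\Theta\}}\,P_{n,h+G_j}\big(e_j(\hat f_n-h-G_j)<D\big)\Big]\le L^{-m/8}.$$

*Proof.* In each block, guess the first index that maximizes $\theta_\lambda(\hat f_n-h)$. If the guess is wrong, some coefficient of $\hat f_n-h-G_j$ in that block has modulus at least $a/2$. If at least $m/2$ guesses are wrong, then
$$e_j(\hat f_n-h-G_j)\ge2^{jd/2}\,\frac a2\Big(\frac m{2N_j}\Big)^{1/p}\ge D.$$

It thus suffices to consider the event $E(G_j)$ that at least $m/2$ guesses are right. Under $P_{n,h}$ the guesses are independent of $G_j$. Since $L\ge2^8$,
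$$\mathbf EP_{n,h}(E(G_j))\le2^mL^{-m/2}\le L^{-3m/8}.$$
By (3) and Jensen's inequality, the expectation in the lemma is at most $(L^{-3m/8}e^{Qnma^2})^{1/2}\le L^{-m/8}$. ∎

### Proof of Theorem 1(a)

Let $\vartheta=0,\frac12,1$ in the dense, critical and sparse zones respectively, and put $b=\beta-\vartheta d/r>0$. In these three zones take respectively
$$m_j=\lfloor N_j/256\rfloor,\qquad m_j=\lfloor\sqrt{N_j}\rfloor,\qquad m_j=\lfloor16b/d\rfloor+1 .$$
These choices are admissible for all $j\ge j_0$, for some $j_0$, and $N_j/m_j\asymp2^{j\vartheta d}$.

The definition of $\alpha$ gives
$$s-\vartheta d(1/r-1/p)=2\alpha b .$$
In the critical zone this identity holds for both $\vartheta=0$ and $\vartheta=1$, hence for $\vartheta=\frac12$.

Let $j(n)$ be the least $j$ with $2^{-jb}\le\tau_n$. Put $\delta_j=\sup\{\sqrt{\varepsilon_n}:j(n)\ge j\}$, so that $\delta_j\to0$. Let $G_j$, $j\ge j_0$, be independent and given by (4) with parameters $m_j,\delta_j$. Write $L_j,a_j,D_j$ for the associated quantities. At $j=j(n)$ we have
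$$a_j\asymp\delta_j\tau_n,\qquad D_j\asymp\delta_j\varphi_n,\qquad na_j^2\le C\delta_j^2\log L_j. \tag{5}$$
Moreover,
$$\sum_nL_{j(n)}^{-m_{j(n)}/8}<\infty. \tag{6}$$
In the first two zones this holds because $m_{j(n)}$ grows at least like a power of $n$. In the sparse zone it holds because $L_{j(n)}\asymp(n/\log n)^{d/(2b)}$ and $m_j>16b/d$.

Let $\mu$ be the law of $G=\sum_jG_j$. Since $\delta_j\to0$, the map from the chosen indices to $G\in V$ is continuous on a product of finite sets. So $\mu$ has compact support.

Fix $f_0\in1+V$ and $Q\in\mathbb N$, and put $F=f_0+G$. Let $j=j(n)$ and $h=F-G_j$, which is independent of $G_j$. For all $n$ beyond a deterministic bound, $F\in\Theta_Q$ implies $h\in\Theta_{2Q}$, and (5) gives $2Qna_j^2\le\frac18\log L_j$. Lemma 1, applied conditionally on $h$, yields
$$\mathbf E\Big[1_{\{F\in\Theta_Q\}}P_{n,F}\big(e_j(\hat f_n-F)<D_j\big)\Big]\le L_j^{-m_j/8}. \tag{7}$$

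We have $D_j\ge c\sqrt{\varepsilon_n}\varphi_n$. So by (1), for large $n$ the event in (7) contains $\{\|\hat f_n-F\|_p\le\varepsilon_n\varphi_n\}$. By (6), the series in the theorem converges at $f=F$ almost surely on $\{F\in\Theta_Q\}$. Taking the union over $Q$ shows that $\mu$ is transverse to the set where the series diverges. ∎

### Proof of Theorem 1(b)

Here $r<\infty$, $p>2$ and $1-r/p=s/\beta=2\alpha$. Let
$$I(n)=\{j:\ 2^{jd/3}\le(\tau_n2^{j\beta})^r\le2^{2jd/3}\}.$$
For large $n$, both the cardinality and the elements of $I(n)$ are of order $\log n$. Choose $n_1$ large, and $n_k$ increasing so fast that the sets $I(n_k)$ are disjoint.

For $n=n_k$ and $j\in I(n)$, take independent $G_j$ with
$$m_j=\lceil N_j(\tau_n2^{j\beta})^{-r}\rceil,\qquad\delta_j=\sqrt{\varepsilon_n}.$$
Put $G_j=0$ on all other levels. Then $m_j,L_j\ge c2^{jd/3}$, and (5) holds for every $j\in I(n)$. As before, $\sum G_j$ has a compactly supported law, and (7) holds for all large $k$ and all $j\in I(n_k)$.

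If $e_j(\hat f_n-F)\ge D_j$ for all $j\in I(n)$, then (2) gives, for large $k$,
$$\|\hat f_n-F\|_p\ge c\sqrt{\varepsilon_n}\,\varphi_n(\log n)^{1/p}>\varepsilon_n\rho_n .$$
Since $\sum_k\sum_{j\in I(n_k)}L_j^{-m_j/8}<\infty$, a union bound finishes the proof. ∎

### Proof of Theorem 2(c)

Use the construction of part (a) if $p\ne p_*$ and that of part (b) if $p=p_*$, but replace every $\delta_j$ by one constant $\delta$. The sum $G'$ is a Borel random element of $C(\mathbb T^d)$, with values in $V$ and $\|G'\|\le\delta$.

Let $f_0\in\Theta_2$. If $\delta$ is small enough, independently of $f_0$, then $F=f_0+G'$ and all the functions $F-G_j$ lie in $\Theta_4$, and (5) implies the hypothesis of Lemma 1 with $Q=4$. The preceding arguments show that, for almost every realization of $F$, the loss exceeds $c\delta\rho_n$ with probability tending to one along a subsequence. Hence
$$f_0+G'\in\Theta\setminus S\quad\text{almost surely, for each }f_0\in\Theta_2. \tag{8}$$

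Suppose that $\mu$ is transverse to $\Theta\setminus S$. After restricting, normalizing and translating $\mu$, we may assume $1+\operatorname{supp}\mu\subset\Theta_2$. Let $G''$ have law $\mu$ and be independent of $G'$. The event $\{1+G''+G'\in\Theta\setminus S\}$ has probability one by (8), and probability zero by transversality. This is a contradiction. ∎

**Remark 1 (linear estimators).** Let $p>r$ and $s'=s-d/r+d/p$. Apply Lemma 1 with no data ($n=0$), the zero estimator and $m=1$. For any $\delta_j\to0$, the same argument shows that almost every $f$ has $e_j(f)\ge c\delta_j2^{-js'}$ for all large $j$. So an estimator using only levels with $2^j\le Cn^{1/(2s'+d)}$ has, at almost every $f$, loss at least $\varepsilon_nn^{-s'/(2s'+d)}$ for all large $n$. This sharpens the linear part of [9]. The case $p\le r$ is contained in Theorem 1.

**Remark 2 (separable spaces).** With $\delta_j=j^{-2}$, the measure $\mu$ is compactly supported in $B^s_{r,1}$. Therefore Theorem 1(a), with $\varepsilon_n=(\log n)^{-3}$, also holds in every $B^s_{r,q}$, $1\le q<\infty$.

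## 4. Proof of Theorem 2(a)

We show that the level-$j$ coefficients of a point of $S$ can be approximately described with $o(N_j)$ bits. This property passes to linear combinations and limits, and random signs do not have it.

The first lemma is a form of the Birman–Solomyak entropy bound [2]. The second uses the global entropy idea of Yang and Barron [15]. In both proofs $u=\min(r,2)$, so that $\beta u>d$.

**Lemma 2.** *For $x\ge1$, there are at most $\exp(Cx^{d/\beta})$ integer sequences $z$ with $\|z\|\le x$.*

*Proof.* Write $x=2^{J\beta}$ with $J\ge0$ real. Since the entries are integers,
$$\sum_{\Lambda_j}|z_\lambda|\le\sum_{\Lambda_j}|z_\lambda|^u\le k_j:=N_j2^{(J-j)\beta u}.$$
Splitting entries into positive and negative parts, we see that level $j$ has at most $\binom{2N_j+\lfloor k_j\rfloor}{2N_j}$ possible values. The logarithm of this number is at most
$$\min\big\{2N_j\log(e+ek_j/(2N_j)),\ k_j\log(e+2eN_j/k_j)\big\}.$$
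For $j\le J$ this is at most $CN_j(1+J-j)$. For $j>J$ it is at most $C2^{Jd}2^{-(j-J)(\beta u-d)}(1+j-J)$. The sum over $j$ is at most $C2^{Jd}$. ∎

**Lemma 3.** *Let $f_1,\dots,f_k\in\Theta_Q$ have norm at most $Q$. If there are disjoint events $E_i$ with $P_{n,f_i}(E_i)\ge\frac12$, then $\log k\le C_Qn^{d/(2\beta)}$.*

*Proof.* Classify the $f_i$ by rounding each $\sqrt n\,\theta_\lambda(f_i)$ to an integer, towards zero. By Lemma 2 there are at most $\exp(C_Qn^{d/(2\beta)})$ classes.

Two members $f,h$ of one class satisfy $\sqrt n|\theta_\lambda(f-h)|\le2$ and $\|f-h\|\le2Q$. Therefore
$$n\|f-h\|_2^2\le C_Q\sum_jN_j\min\{1,(\sqrt n\,2^{-j\beta})^u\}\le C_Qn^{d/(2\beta)}.$$
Fix a member $h$ of a class. By (3), each $f_i$ in that class has $P_{n,h}(E_i)\ge\frac14\exp(-C_Qn^{d/(2\beta)})$. The events are disjoint, so the class has at most $4\exp(C_Qn^{d/(2\beta)})$ members. ∎

Now let $p<p_*$, so that $\rho_n=n^{-s/(2\beta)}$. Put
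$$U_j(f)=2^{j\beta}\theta_j(f),\qquad S_Q=\{f\in S\cap\Theta_Q:\|f\|\le Q\}.$$
Distances in $\mathbb R^{\Lambda_j}$ refer to $|\cdot|_1$.

**Claim.** *Given $Q\ge1$ and $\eta,\zeta>0$, there are sets $\mathcal C_j\subset\mathbb R^{\Lambda_j}$ with $\#\mathcal C_j\le e^{\zeta N_j}$ such that each $f\in S_Q$ satisfies $\operatorname{dist}(U_j(f),\mathcal C_j)\le\eta$ for all large $j$.*

*Proof.* For large $j$ put $n_j=\lfloor(\zeta N_j/C_Q)^{2\beta/d}\rfloor$, with $C_Q$ from Lemma 3. Then $2^{js}\rho_{n_j}$ is bounded. Let
$$E_j(f)=\{|U_j(\hat f_{n_j}-f)|_1\le\eta/2\}.$$
By (1), $|U_j(h)|_1\le C2^{js}\|h\|_p$. So $P_{n_j,f}(E_j(f))\to1$ for each $f\in S$.

Consider the vectors $U_j(f)$ with $f\in S_Q$ and $P_{n_j,f}(E_j(f))\ge\frac12$. Vectors at distance greater than $\eta$ have disjoint events. By Lemma 3, a family of them with all mutual distances greater than $\eta$ has at most $e^{\zeta N_j}$ members. Take $\mathcal C_j$ to be a maximal such family. ∎

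Let $\sigma_j\in\{\pm1\}^{\Lambda_j}$, $j\ge1$, consist of independent uniform signs. For a fixed $v\in\mathbb R^{\Lambda_j}$, let $\tilde v$ be $v$ with its entries clipped to $[-1,1]$. Then $|\sigma_j-v|_1\ge1-N_j^{-1}\sum\sigma_\lambda\tilde v_\lambda$. Hoeffding's inequality gives
$$\mathbf P\big(|\sigma_j-v|_1\le\tfrac34\big)\le e^{-N_j/32}.$$

Fix $Q,m\in\mathbb N$ and nonzero rationals $c_1,\dots,c_m$. Apply the Claim with $\eta=1/(4\sum|c_i|)$ and $\zeta=1/(64m)$. The set $c_1\mathcal C_j+\dots+c_m\mathcal C_j$ has at most $e^{N_j/64}$ points. By Borel–Cantelli, almost surely its distance from $\sigma_j$ exceeds $\frac34$ for all large $j$. Fix a realization of the signs for which this holds for all the countably many choices of $Q,m,c_i$.

Since $U_j(1)=0$ for $j\ge1$, every rational linear combination $h$ of elements of $S-1$ now satisfies
$$\liminf_j|\sigma_j-U_j(h)|_1\ge\tfrac12. \tag{9}$$
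As $|U_j(h)|_1\le\|h\|$, inequality (9) extends to the closed linear span $V_0$ of $S-1$.

Partition the positive integers into infinite sets $I_1,I_2,\dots$. Define $g_i\in V$ by $U_j(g_i)=\sigma_j$ for $j\in I_i$ and $U_j(g_i)=0$ otherwise. A nontrivial finite combination of the $g_i$ can be rescaled so that $U_j=\sigma_j$ for infinitely many $j$. By (9) it is not in $V_0$.

Thus $V_0$ has infinite codimension, and $S\subset1+V_0$. The set $1+V_0$ is nowhere dense, and the uniform measure on the segment $[0,g_1]$ is transverse to it. ∎

## 5. Bounds for thresholding

Let $J^*=J_n^*$ be the largest integer with $2^{J^*d}\le n/\log^2n$. Our estimators set all coefficients above level $J^*$ to zero. With $s'=s-(d/r-d/p)_+$, the assumption $s>d/r$ gives $s'/d>\alpha$. By (1), the truncation therefore costs at most
$$C\|f\|2^{-J^*s'}=\|f\|\,o(\varphi_n). \tag{10}$$

In (W), let $y_\lambda=y'_\lambda=\int\psi_\lambda\,dY$. In (D), let $y_\lambda$ and $y'_\lambda$ be the averages of $\psi_\lambda$ over the first and second halves of the sample. In both models, for each $J$, the vector $y'_J$ is independent of $(y_\lambda)_{|\lambda|>J}$.

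Put $\xi=y-\theta(f)$ and $\xi'=y'-\theta(f)$. For $|\lambda|\le J^*$, the Gaussian tail bound or Bernstein's inequality gives
$$P_{n,f}(\sqrt n|\xi_\lambda|>x)\le2\exp\big(-c\min\{x^2,x\log n\}\big).$$
Integrating this tail yields a constant $c_0>0$ such that
$$\big(E(|\xi_\lambda|-t)_+^p\big)^{1/p}\le Cn^{-1/2}e^{-c_0nt^2}\qquad(0\le t\le n^{-1/2}\log n). \tag{11}$$
The same holds for $\xi'$. Fix $\kappa$ with $c_0\kappa^2\ge d$.

Soft thresholding, $\hat\theta_\lambda=\operatorname{sign}(y_\lambda)(|y_\lambda|-t_\lambda)_+$, satisfies
$$|\hat\theta_\lambda-\theta_\lambda|\le\min(|\theta_\lambda|,2t_\lambda)+(|\xi_\lambda|-t_\lambda)_+ .$$
This is immediate when $|\xi_\lambda|\le t_\lambda$, and follows in general because the rule is 1-Lipschitz.

Define $\mathcal N(a)=\|\sum_\lambda|a_\lambda\psi_\lambda|\|_p$. This functional is subadditive and monotone in $|a|$. By (1), $\mathcal N(a)\le C\sum_j2^{jd/2}|a_j|_p$.

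Take deterministic thresholds in the range of (11), and a set $I$ of indices of level at most $J^*$. Minkowski's inequality at each point of $\mathbb T^d$ gives
$$\Big(E\Big\|\sum_{\lambda\in I}(\hat\theta_\lambda-\theta_\lambda)\psi_\lambda\Big\|_p^p\Big)^{1/p}\le\mathcal N\big(1_I\min(|\theta_\lambda|,2t_\lambda)\big)+Cn^{-1/2}\mathcal N\big(1_Ie^{-c_0nt_\lambda^2}\big). \tag{12}$$
The indices whose threshold equals
$$t_n:=\kappa\sqrt{\log n/n}$$
contribute at most $C/n=o(\varphi_n)$ to the last term.

Part (i) of the next lemma is a variant of Temlyakov's inequality [14].

**Lemma 4.** *Let $p\ge p_*$. Let $a$ be supported on levels at most $J^*$, with $\sup|a_\lambda|\le t$.*

*(i) For $1\le u<p$, we have $\mathcal N(a)^p\le C_u\,t^{p-u}\sum_j2^{jdp/2}|a_j|_u^u$.*

*(ii) If $\|a\|\le M$, then $\mathcal N(a)\le CM^{1-2\alpha}t^{2\alpha}\ell_n$.*

*Proof.* (i) Put $h_j=\sum_{\Lambda_j}|a_\lambda\psi_\lambda|$, $q_j=t2^{jd/2}$ and $Z=(\sum_jq_j^{p-u}h_j^u)^{1/p}$. Pointwise,
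$$h_j\le\min\{Cq_j,\ Z(Z/q_j)^{p/u-1}\}.$$
Use the first bound when $q_j\le Z$ and the second otherwise. The two geometric series give $\sum_jh_j\le C_uZ$. Take $p$th powers, integrate, and apply (1).

(ii) If $p=p_*$, apply (i) with $u=r$. Since $dp/2=\beta r$, it gives $\mathcal N(a)^p\le Ct^{p-r}M^r(J^*+1)$, which is the claim.

If $p>p_*$, use $|a_j|_p\le t^{1-r/p}|a_j|_r^{r/p}$ and $|a_j|_p\le N_j^{1/r-1/p}|a_j|_r$ to get
$$2^{jd/2}|a_j|_p\le C\min\big\{t^{1-r/p}M^{r/p}2^{j(d/2-\beta r/p)},\ M2^{-js'}\big\}.$$
The first expression increases geometrically in $j$ and the second decreases geometrically. They agree when $2^{j(\beta-d/r)}=M/t$, where both equal $M^{1-2\alpha}t^{2\alpha}$. Summing over $j$ proves the claim. ∎

## 6. Proof of Theorem 2(b)

For $p\ge p_*$, the logarithm in $\tau_n$ is the price of not knowing where the large coefficients are. Given a compact set, we write these locations into the coarser coefficients of the translating function, using an error-correcting code. The estimator reads them off from the data.

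**The code.** Put $v_J=2^{-J\beta}$. Let $\mathcal F_J$ be the family of index sets $\Gamma$ with $\|1_\Gamma\|\le1/(Av_J)$. By Lemma 2, we can fix $A\ge1$ and $J_0\ge1$ so that $\#\mathcal F_J\le e^{N_J/8}$ for all $J\ge J_0$.

By Hoeffding's inequality, a Hamming ball of radius $N_J/4$ contains at most a fraction $e^{-N_J/8}$ of the cube $\{\pm1\}^{\Lambda_J}$. The greedy Gilbert–Varshamov construction therefore gives words
$$c_J(\Gamma)\in\{\pm1\}^{\Lambda_J},\qquad\Gamma\in\mathcal F_J,$$
whose mutual Hamming distances exceed $N_J/4$. Fix these words once and for all.

**The estimator.** Let $J$ be the least integer with $v_J\le n^{-1/2}(\log n)^{1/4}$. Then
$$n^{-1/2}=o(v_J),\qquad v_J=o(\tau_n),$$
and $J_0\le J<J^*$ for large $n$. For the finitely many other $n$, put $\hat f_n=0$.

Let $\hat\Gamma\in\mathcal F_J$ be the set whose word is nearest to $\operatorname{sign}(y'_J)$, with a fixed rule for ties. Apply soft thresholding to $(y_\lambda)_{|\lambda|\le J^*}$. Use threshold $0$ if $|\lambda|\le J$ or $\lambda\in\hat\Gamma$, and threshold $t_n$ otherwise.

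**The estimator is rate-minimax.** By (12), the levels up to $J$ contribute at most
$$Cn^{-1/2}2^{Jd/2}\le Cv_J^{s/\beta}\le Cv_J^{2\alpha}=o(\rho_n).$$
The coefficients $y_\lambda$ at higher levels are independent of $\hat\Gamma$, so (12) applies to them conditionally on $\hat\Gamma$. For large $n$ we have $\|n^{-1/2}1_{\hat\Gamma}\|\le1$. By Lemma 4(ii), the noise on $\hat\Gamma$ therefore contributes at most $Cn^{-\alpha}\ell_n=o(\rho_n)$.

Together with (10), this gives, uniformly in $f$,
$$R_n(f)\le\big(E\,\Delta_n(f,\hat\Gamma)^p\big)^{1/p}+(1+\|f\|)\,o(\rho_n), \tag{13}$$
where
$$\Delta_n(f,\Gamma)=\mathcal N\Big(\min(|\theta_\lambda(f)|,2t_n)\,1_{\{J<|\lambda|\le J^*,\ \lambda\notin\Gamma\}}\Big).$$
The quantity $\Delta_n$ is subadditive in $f$. By Lemma 4(ii),
$$\Delta_n(f,\Gamma)\le C\|f\|^{1-2\alpha}\rho_n\qquad\text{for all }f\in X\text{ and all }\Gamma. \tag{14}$$
Inequalities (13) and (14) show that the estimator is rate-minimax.

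**The translate.** Let $K\subset V$ be compact and nonempty. Choose $M>0$ with $\|g\|\le M$ on $K$, and a dense sequence $(g_i)_{i\ge1}$ in $K$. Put
$$H_\lambda=M^{-1}\sum_i2^{-i}|\theta_\lambda(g_i)|,\qquad\Gamma_j=\{\lambda:H_\lambda\ge Av_j\}.$$
Since $\|H\|\le1$, we have $\Gamma_j\in\mathcal F_j$. Define $w\in V$ by
$$\theta_j(w)=16Mv_j\,c_j(\Gamma_j)\quad(j\ge J_0),\qquad\theta_j(w)=0\quad(j<J_0).$$
Then $\|w\|=16M$. In (D), we first translate $K$ so that it contains $0$. If its diameter is small, we can then take $M$ so small that $1+w+K\subset\Theta$.

Fix $g\in K$ and put $f=1+w+g$. We show that $R_n(f)=o(\rho_n)$.

**Decoding succeeds.** If $\operatorname{sign}(y'_\lambda)\ne c_J(\Gamma_J)_\lambda$ for some $\lambda\in\Lambda_J$, then $|\theta_\lambda(g)|+|\xi'_\lambda|\ge16Mv_J$. Since $|\theta_J(g)|_1\le Mv_J$, the proportion of such indices is at most
$$\frac1{16}+\frac{|\xi'_J|_1}{16Mv_J}.$$
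Decoding is correct whenever this proportion is at most $\frac18$. By (11) and Markov's inequality,
$$P_{n,f}(\hat\Gamma\ne\Gamma_J)\le\frac{Cn^{-1/2}}{Mv_J}\longrightarrow0. \tag{15}$$

**The bias is small.** Fix $i$ and put $f_i=1+w+g_i$. If $|\lambda|>J$ and $\lambda\notin\Gamma_J$, then
$$|\theta_\lambda(f_i)|\le(16+2^iA)Mv_J=o(\tau_n).$$
Hence $\Delta_n(f_i,\Gamma_J)=o(\rho_n)$ by Lemma 4(ii). Subadditivity and (14) give
$$\Delta_n(f,\Gamma_J)\le o(\rho_n)+C\|g-g_i\|^{1-2\alpha}\rho_n .$$
By (14) and (15), incorrect decoding contributes $o(\rho_n)$ to (13). Consequently
$$\limsup_nR_n(f)/\rho_n\le C\|g-g_i\|^{1-2\alpha}\qquad\text{for every }i.$$
The $g_i$ are dense in $K$ and $2\alpha<1$, so the left side is zero. ∎

## 7. Proof of Theorem 3

### Part (b)

Let $p=p_*$ and use the threshold $t_n$ at all levels up to $J^*$. Put $T_n=2t_n$, so that $\varphi_n^p\asymp T_n^{p-r}$. Fix $u\in(r,p)$. By (10), (12) and Lemma 4(i),
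$$\Big(\frac{R_n(f)}{\varphi_n}\Big)^p\le C\sum_{j\le J^*_n}\frac{2^{j\beta r}}{N_j}\sum_{\lambda\in\Lambda_j}T_n^{r-u}\min(|\theta_\lambda|,T_n)^u+o(1).$$

For $x>0$,
$$T_n^{r-u}\min(x,T_n)^u=x^r\min\{(T_n/x)^r,\ (x/T_n)^{u-r}\}.$$
The sum of $1/n$ over those $n$ with $T_n\in(z,2z]$ is bounded uniformly in $z>0$. Summing over dyadic ranges of $T_n/x$ therefore gives
$$\sum_n\frac1nT_n^{r-u}\min(x,T_n)^u\le Cx^r.$$
Since $J_n^*\le\log_2n$, we obtain
$$\sum_{n\le2^k}\frac1n\Big(\frac{R_n(f)}{\varphi_n}\Big)^p\le C\sum_{j\le k}M_j(f)^r+o(k). \tag{16}$$
The right side is $O(k)$. ∎

### Part (a)

For $p>p_*$ the assertion follows from Theorem 2(b). For the other two zones, let
$$\mathcal Z=\Big\{f\in\Theta:\ \liminf_k\frac1k\sum_{j\le k}M_j(f)=0\Big\}.$$

*The set $\mathcal Z$ is thick.* Given a compact $K\subset V$, choose a sequence $(g_i)$ in $K$ every tail of which is dense in $K$. Define $w\in V$ by $\theta_0(w)=0$ and
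$$\theta_j(w)=-\theta_j(g_i)\qquad\text{for }i!\le j<(i+1)!.$$
For $g\in K$, the mean of $M_j(1+w+g)$ over $j<(i+1)!$ is at most $\|g-g_i\|+O(1/i)$. Hence $1+w+K\subset\mathcal Z$. In (D) we again take $0\in K$ and $K$ of small diameter, so that $1+w+K\subset\Theta$.

If $p=p_*$, inequality (16) shows that $\liminf R_n(f)/\varphi_n=0$ on $\mathcal Z$.

Now let $p<p_*$. Let $j(n)$ be the least $j$ with $2^{-j\beta}\le n^{-1/2}$. Let $k(n)$ be the exponent of $2$ in the factorization of $n$, and put $J=j(n)-k(n)$. Use level-dependent thresholds of Delyon–Juditsky type [6]:
$$t_\lambda=\kappa\sqrt{(|\lambda|-J)_+/n}.$$

Fix $k$ and consider large $n$ with $k(n)=k$. The last term of (12) is at most $Cn^{-1/2}2^{Jd/2}\le C2^{-kd/2}\varphi_n$.

For the first term, put $u=\min(r,p)$ and $\eta=\beta u/p-d/2$. Then $\eta>0$, because $p<p_*$. At each level $j=J+i$ with $i\ge1$, apply
$$\big|\min(|\theta_j|,2t)\big|_p\le(2t)^{1-u/p}\big(2^{-j\beta}M_j(f)\big)^{u/p}.$$
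Together with (10), this gives
$$\frac{R_n(f)}{\varphi_n}\le C2^{-kd/2}+C_k\,\omega_J+o(1),\qquad\omega_J=\sum_{i\ge1}\sqrt i\,2^{-i\eta}M_{J+i}(f)^{u/p}.$$

Let $f\in\mathcal Z$. By Jensen's inequality and dominated convergence, the Cesàro means of $(\omega_J)$ tend to zero along a subsequence. So $\liminf\omega_J=0$.

The sets $\{n:j(n)=j\}$ are intervals whose lengths tend to infinity. Hence every large $J$ arises from some $n$ with $k(n)=k$. It follows that $\liminf R_n(f)/\varphi_n\le C2^{-kd/2}$. Letting $k\to\infty$ completes the proof. ∎
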